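\documentclass[twoside,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{contribution}{Contribution}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\def\d{{\rm d}}
\def\bbR{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}

\title{Confidence Regions for the Mode of a Density:\\
Honesty, Adaptation, and an Entropy Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study confidence regions for the mode of a density on $\bbR^d$ that is only known to be unimodal, in the sense that its upper level sets are convex. We determine how small such a region can be, for every unimodal density and every sample size $n$. Flatten the density on its upper level set of volume $v$ and let $H(v)$ be the entropy of the result. Up to constant factors in the volume and in the sample size, the smallest attainable volume is the minimizer of $nH(v)-\log v$. We construct a single region, with finite-sample coverage, that attains this volume at all unimodal densities, bounded or not, whatever the shape of their level sets. A procedure that is told the density up to rearrangement cannot do better. In particular, at a peak of unknown order $\beta$ the region has diameter $O(n^{-1/(d+2\beta)})$, which is the minimax rate for point estimation when $\beta$ is known.
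\end{abstract}

\section{Introduction}
\label{sec:intro}

A mode of a density $f$ on $\bbR^d$ is a point where $f$ is largest. Its estimation goes back to \cite{parzen} and \cite{chernoff}, and the literature that followed is surveyed by \cite{chacon}. Point estimation is well understood when $f(x_0)-f(x)$ is of order $\|x-x_0\|^\beta$ near the mode $x_0$. Extending a result of \cite{donoho}, \cite{aqz} showed that the minimax rate is then $n^{-1/(d+2\beta)}$, and that a recursively refined histogram attains it without knowledge of $\beta$. Such a result does not tell the analyst how far the estimate is from the mode, because the rate involves the unknown exponent. Nor does it apply to densities that do not resemble a power function.

In this paper we ask for a confidence region, and we assume unimodality and nothing else. We find out how small a region can be at any given density, and we show that one procedure achieves that size at all densities at once.

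\subsection{Working assumptions}
\label{sec:setting}

We say that a density $f:\bbR^d\to[0,\infty]$ is {\em unimodal} if
\begin{equation}
\label{unimodal}
\{f\ge t\} \text{ is closed and convex for every } t>0.
\end{equation}
On the line this is the usual notion. Every maximizer of $f$ is called a mode. We place no condition on smoothness, boundedness or tails. Fix $\alpha\in(0,1/4)$. A region $\hat R\subset\bbR^d$ computed from an iid sample is {\em honest} if
\begin{equation}
\label{honest}
\P_f(\theta\in\hat R)\ge1-\alpha \quad\text{for every unimodal $f$ and every mode $\theta$ of $f$.}
\end{equation}
Writing $|\cdot|$ for volume, the {\em profile} of $f$ is the non-increasing, left-continuous function
\[
f^*(v):=\sup\{t:|\{f\ge t\}|\ge v\},\quad v>0.
\]
A {\em rearrangement} of $f$ is a unimodal density with the same profile. Our benchmark, $V_n(f)$, is the infimum of the numbers $V$ such that some honest region based on $n$ observations has volume at most $V$, with probability at least $1-\alpha$, under every rearrangement of $f$. That region may be designed with full knowledge of $f^*$.

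\subsection{Convergence rates}

Let $f_v$ be the density obtained by replacing $f$, on its upper level set of volume $v$, by its average over that set. Let $H(v)=-\int f_v\log f_v$. (Section~\ref{sec:flat} deals with ties and with infinite entropy.) We call
\begin{equation}
\label{critical}
v_n=v_n(f):=\argmin_{v>0}\big\{nH(v)-\log v\big\}
\end{equation}
the {\em critical volume}. It balances the log-likelihood that is lost by flattening against the cost of specifying a location to within volume $v$.

\begin{contribution}
We show that there is a constant $A$, depending only on $d$ and $\alpha$, such that
\[
\tfrac12\,v_{An}(f)\le V_n(f)\le A\,v_{n/A}(f)\quad\text{for every unimodal $f$ and every $n$.}
\]
\end{contribution}

The following cases are worked out in Appendix~\ref{sec:examples}.
\begin{center}
\begin{tabular}{ll}
\toprule
Behavior of the density & Order of $v_n$\\
\midrule
$f(x_0)-f(x)\asymp\|x-x_0\|^\beta$ & $n^{-d/(d+2\beta)}$\\
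$f(x_0)-f(x)\asymp\sum_i|y_i|^{\beta_i}$, for affine coordinates $y$ & $n^{-b/(b+2)}$, where $b=\sum_i1/\beta_i$\\
$f(x)\asymp\|x-x_0\|^{-\beta}$, with $0<\beta<d$ & $n^{-d/(d-\beta)}$\\
bump of height $a$ and volume $w$ on a unit plateau & $w$ if $na^2w\ge C\log(1/w)$\\
 & $1$ if $na^2w\le c\log(1/w)$\\
\bottomrule
\end{tabular}
\end{center}

Density-specific benchmarks are usually defined through the hardest single alternative. This was done by \cite{clx} for the value of a monotone or convex function, and by \cite{ccz} for the minimizer of a convex function of one variable. In the first three cases above, a single alternative does give the correct lower bound, at $f$ itself. In the fourth it misses the logarithm, which is the cost of searching the plateau. (\cite{compton} exhibit a failure of two-point bounds for the center of a symmetric unimodal density.) This is why we compete with an oracle that knows the density up to rearrangement, in the spirit of \cite{orlitsky} for discrete distributions.

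\subsection{Coverage}

Regions for a mode have been obtained for smooth densities by the bootstrap \citep{romano,genovese}, and for log-concave densities on the line by inverting a likelihood ratio test \citep{doss}. Their validity is asymptotic. Under unimodality alone, \cite{lanke} and \cite{edelman} gave exact intervals, which however do not shrink with the sample size. Shrinking regions can be extracted from the confidence envelopes of \cite{hengartner} and from the multiscale tests of \cite{dumbgen} and \cite{eckle}, which guard against all locations and scales simultaneously. \cite{wang} use e-values to obtain confidence sequences for the mode of a distribution on the integers.

The closest work is that of \cite{paul}. They construct honest sets on the line whose width at a peak of unknown order $\beta$ is $o_P(n^{-1/(1+2\beta)}(\log n)^{1/\beta})$. For $\beta\ge1$, given a rate-optimal pilot estimator, they reduce the loss to an arbitrarily slowly diverging factor. They also give a valid construction in higher dimensions. We are not aware of an optimality result that applies to an arbitrary unimodal density, even on the line.

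\begin{contribution}
We construct a convex region, in any dimension, that is honest at every sample size. Its coverage holds more generally for every density that is non-increasing along the rays issued from its mode.
\end{contribution}

\subsection{Parameter tuning}

Adaptation often has a price. When a mode is estimated under unknown smoothness the price is a logarithmic factor \citep{klemela}, and honest intervals for the value of a density cannot adapt to smoothness at all \citep{low}. \cite{aqz} found that point estimation of the mode adapts to the exponent $\beta$ for free. It turns out that this remains true for confidence regions, with the whole profile and the geometry of the level sets in place of a single exponent.

\begin{contribution}
Our region depends only on $d$, $\alpha$ and the data. At every unimodal $f$ it has volume at most $A\,v_{n/A}(f)$ with probability at least $1-\alpha$.
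\end{contribution}

The reason is that, each time the volume is halved, only a bounded number of bits is needed to describe the new position, shape and (on average) height of the level set. The position alone already costs an oracle that much.

Several of our ingredients are borrowed. The tests rest on Khintchine's representation of unimodal laws \citep{dharmadhikari}. They are combined using code lengths, as in \cite{barron}, and calibrated by sample splitting and Markov's inequality, as in \cite{wasserman}. The choice of scale follows the principle of \cite{lepski}. Densities with a flat top were used to estimate unimodal densities by \cite{wegman}, and excess mass is due to \cite{muller}, among others. The lower bound is a truncated second moment argument for a path hidden in a tree, as in \cite{kahane} and \cite{maze}.

Our results are of a statistical nature. The constants are large, and we make no claim that the region can be computed efficiently.

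\subsection{Content}

In Section~\ref{sec:known} we study the critical volume and show that it cannot be improved upon when the profile is known. In Section~\ref{sec:multi} we describe a multiscale method that attains it when the profile is unknown. Examples are in Appendix~\ref{sec:examples}.

\subsection{Notation}

For a centrally symmetric convex set $B$, we let $\lambda B$ denote its dilation by $\lambda$ about its own center. If $B\subset B'$ are two such sets, then $\lambda B\subset\lambda B'$ for all $\lambda\ge1$. We write $P(S)=\int_Sf$, and $N(S)$ for the number of observations in $S$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

\section{Known profile: the critical volume}
\label{sec:known}

\subsection{Flattening}
\label{sec:flat}

Fix a unimodal density $f$, and an increasing family of compact convex sets $K_v$, $v>0$, with
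\[
|K_v|=v,\qquad \{f>f^*(v)\}\subset K_v\subset\{f\ge f^*(v)\}.
\]
(If $f$ equals $t$ on a set of positive volume, interpolate by intersecting $\{f\ge t\}$ with closed neighborhoods of $\{f>t\}$, or of a mode when that set is empty.) Define
\[
F(v):=P(K_v)=\int_0^vf^*,\quad \bar f(v):=\frac{F(v)}v,\quad r(v):=\frac{f^*(v)}{\bar f(v)},\quad M(v):=F(v)(1-r(v)).
\]
Then $0\le r\le1$, and the excess mass $M(v)=\int(f-f^*(v))_+$ is non-decreasing. We have $\d\log F=r\,\d v/v$ and $\d\log\bar f=(r-1)\,\d v/v$. Since $F$ is concave and $K_v$ has the largest probability among sets of volume $v$,
\begin{equation}
\label{doubling}
|S|\le\lambda v\ \text{ and }\ \lambda\ge1\quad\Longrightarrow\quad P(S)\le\lambda F(v).
\end{equation}
The flattened density $f_v$ equals $\bar f(v)$ on $K_v$ and $f$ elsewhere. It is unimodal, and {\em every point of $K_v$ is one of its modes}.

For $X\sim f$, let $U:=\inf\{v:X\in K_v\}$. Then $U$ has density $f^*$, and $f(X)=f^*(U)$ almost surely. For $w\le u$, it follows that
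\begin{equation}
\label{llr}
\log\frac{f_w}{f_u}(X)=\int_w^u\1\{U\le v\}(1-r(v))\frac{\d v}v+\1\{w<U\le u\}\log r(U).
\end{equation}
This has the same expectation under $f$ and under $f_w$, so the Kullback--Leibler divergence of $f_w$ from $f_u$ is
\begin{equation}
\label{J}
J(w,u):=\int_w^u\kappa(v)\frac{\d v}v,\qquad \kappa:=F\,(1-r+r\log r).
\end{equation}
Since $\frac12(1-r)^2\le1-r+r\log r\le(1-r)^2$ on $[0,1]$,
\begin{equation}
\label{kappa}
\frac{M^2}{2F}\le\kappa\le\frac{M^2}F\le F.
\end{equation}
Also, $\int f_w\log f_u=\int f_u\log f_u$, so that $J(w,u)=H(u)-H(w)$. When the entropy is infinite, we use this identity to define $H$ up to an additive constant.

We have $\kappa(v)\to0$ as $v\to0$, and $\kappa(v)\to1$ as $v\to\infty$. Hence, for real $\nu>1$, the function $\nu H(v)-\log v$ attains its minimum. We let $v_\nu$ be its largest minimizer, and set $v_\nu=\infty$ for $\nu\le1$. This quantity depends only on the profile, and it is non-increasing in $\nu$ because $H$ is non-decreasing. If $u=v_{n/A}<\infty$, then by definition
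\begin{align}
nJ(u,v)&\ge A\log(v/u)\quad\text{for all }v\ge u,\label{super}\\
nJ(w,u)&\le A\log(u/w)\quad\text{for all }w\le u.\label{sub}
\end{align}
Letting $v\downarrow u$ and $w\uparrow u$, and using $\kappa\le F$ and the left-continuity of $\kappa$, we get
\begin{equation}
\label{first_order}
n\kappa(u)\le A\le nF(u).
\end{equation}

We will need to control the log-likelihood ratio $\Lambda_w:=\sum_{i=1}^n\log(f_w/f_u)(X_i)$ at all depths simultaneously.

\begin{lemma}
\label{lem:llr}
Let $X_1,\dots,X_n$ be iid from $f$, and let $u>0$, $\lambda\ge1$ and $\delta\in(0,1)$. With probability at least $1-2\delta$, for all $w\le u$,
\[
N(K_w)\le\frac{nF(w)}\delta,\qquad \Lambda_w\le\frac{\log(1/\delta)}\lambda+\frac{\lambda+1}\delta\,nJ(w,u).
\]
\end{lemma}

\begin{proof}
As $w$ decreases, $N(K_w)/nF(w)$ is a nonnegative martingale with mean one. By the maximal inequality, the first bound holds with probability at least $1-\delta$ \citep{daniels}.

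In the same direction of time, an observation leaves $K_v$ with hazard $r(v)\,\d v/v$. The likelihood ratio of the hazard $r^{1+\lambda}\,\d v/v$ with respect to this one, over $[w,u]$, is
\[
Y_w=\exp\Big\{\lambda\1\{w<U\le u\}\log r(U)+\int_w^u\1\{U\le v\}\,r(1-r^\lambda)\frac{\d v}v\Big\}.
\]
The product $\bar Y_w$ of these ratios over the sample is a nonnegative martingale with mean one, so $\sup_w\bar Y_w\le1/\delta$ with probability at least $1-\delta$. By \eqref{llr},
\[
\lambda\Lambda_w=\log\bar Y_w+\int_w^uN(K_v)\big[\lambda(1-r)-r(1-r^\lambda)\big]\frac{\d v}v.
\]
By Taylor's formula the bracket lies between $0$ and $\frac12\lambda(\lambda+1)(1-r)^2$. We conclude with the first bound and \eqref{kappa}.
\end{proof}

\subsection{Information bound}

The first part of the next result is the lower bound on $V_n(f)$. The second part shows that, for convex regions, little is gained by requiring coverage only under the rearrangements of $f$.

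\begin{theorem}
\label{thm:lower}
There is a constant $A\ge2$, depending only on $d$ and $\alpha$, such that the following holds for every unimodal $f$ and every region $\hat R$ based on $n$ observations.
\begin{enumerate}
\item[(i)] If $\hat R$ is honest, then under some rearrangement of $f$ we have $|\hat R|\ge\frac12v_{An}(f)$ with probability at least $1-3\alpha$.
\item[(ii)] If $\hat R$ is convex and satisfies \eqref{honest} for the rearrangements of $f$ only, then under one of them we have $|\hat R|\ge2^{-d}v_{An}(f)$ with probability at least $1-2^{d+1}\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
We hide the mode at a random location in a cube $Q_0$ of volume $u:=v_{An}$, and show that the resulting mixture is hard to tell from a density that is flat on $Q_0$. Let $u_i:=2^{-i}u$.

{\em The rearrangements.}
Given a sequence of signs $\omega=(\omega_1,\omega_2,\dots)$, cut the box $Q_i$ into two halves, cycling through the coordinate directions, and let $Q_{i+1}$ be the closed half designated by $\omega_{i+1}$. For $u_{i+1}\le v\le u_i$, let $K_v^\omega$ be the box of volume $v$ between $Q_{i+1}$ and $Q_i$. For $v>u$, let it be the cube of volume $v$ concentric with $Q_0$. Then $f^\omega(x):=f^*(\inf\{v:x\in K_v^\omega\})$, with $f^*(0):=f^*(0+)$, is a rearrangement of $f$, and the point $\bigcap_iQ_i$ is a mode of it. The flattened density $g:=f^\omega_u$ does not depend on $\omega$.

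Let $Z^\omega$ and $Z_i^\omega$ be the likelihood ratios of the sample under $f^\omega$ and $f^\omega_{u_i}$, respectively, with respect to $g$. For a small $\eps>0$, define
\[
\Omega^\omega:=\{Z_i^\omega\le e^{\eps(i+1)}\text{ for all }i\ge0\}.
\]
By \eqref{sub}, $nJ(u_i,u)\le i/A$. Apply Lemma~\ref{lem:llr} with $\delta=\eps$ and $\lambda=\eps^{-1}\log(1/\eps)$, and take $A\ge(\lambda+1)/\eps^2$. This gives $\P_{f^\omega}(\Omega^\omega)\ge1-2\eps$.

{\em The second moment.}
Suppose that $\omega$ and $\omega'$ first differ in position $i+1$, and let $t:=f^*(u_{i+1})$. Each of $f^\omega$ and $f^{\omega'}$ is at least $t$ on one half of $Q_i$ and at most $t$ on the other, with the halves exchanged. Thus $(f^\omega-t)(f^{\omega'}-t)\le0$ almost everywhere on $Q_i$, and
\[
\int_{Q_i}f^\omega f^{\omega'}\le2tF(u_i)-t^2u_i\le F(u_i)^2/u_i.
\]
Under $g$, condition on which observations fall in $Q_i$ and on the values of the others. Those in $Q_i$ are then iid uniform, so the conditional expectation of $Z^\omega Z^{\omega'}$ is
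\[
(Z_i^\omega)^2\Big(\frac{u_i}{F(u_i)^2}\int_{Q_i}f^\omega f^{\omega'}\Big)^{N(Q_i)}\le(Z_i^\omega)^2.
\]
Since $\E_gZ_i^\omega=1$, it follows that $\E_g[Z^\omega Z^{\omega'}\1_{\Omega^\omega}\1_{\Omega^{\omega'}}]\le e^{\eps(i+1)}$.

Now fix the first $2d$ signs, so that $Q_{2d}$ is a given cube with a quarter of the side length of $Q_0$, and draw the other signs uniformly at random. Let $\bar\P$ be the resulting mixture law of the sample, and let $\tilde Z:=\E_\omega[Z^\omega\1_{\Omega^\omega}]$. Then $\E_g\tilde Z\ge1-2\eps$ and
\[
\E_g\tilde Z^2\le\sum_{i\ge2d}2^{-(i-2d+1)}e^{\eps(i+1)}=\frac{e^{(2d+1)\eps}}{2-e^\eps},
\]
so that $\E_g(\tilde Z-1)^2\le C\eps$. For any event $\mathcal A$, we get $\bar\P(\mathcal A)\ge\E_g[\tilde Z\1_{\mathcal A}]\ge\P_g(\mathcal A)-\sqrt{C\eps}$. We choose $\eps$ small enough that $\bar\P$ and $\P_g$ are within $\alpha/2$ in total variation.

{\em Conclusion.}
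In case (i), every point of $Q_0$ is a mode of $g$, so $\E_g|Q_0\setminus\hat R|\le\alpha u$. By Markov's inequality, $|\hat R|\ge u/2$ with probability at least $1-2\alpha$ under $g$. The same holds with probability at least $1-3\alpha$ under $\bar\P$, and hence under some $f^\omega$.

In case (ii), $\hat R$ meets $Q_{2d}$ with probability at least $1-\alpha$ under $\bar\P$, and so at least $1-3\alpha/2$ under $g$. Apply this to each of the $2^d$ choices of $Q_{2d}$ that lie in a corner of $Q_0$. A convex set that meets all these corner cubes contains the interior of $\frac12Q_0$, as is seen with a separating hyperplane. Thus $|\hat R|\ge2^{-d}u$ with probability at least $1-2^d(3\alpha/2)$ under $g$, and we return to $\bar\P$ as before.
\end{proof}

\section{Unknown profile: multiscale approach}
\label{sec:multi}

We test each point $\theta$ by looking for an excess of observations in some bins, as compared with the region lying between these bins and $\theta$. Searching over all locations, scales and shapes on an equal footing would cost a diverging factor. Instead, we charge each test according to its distance from an {\em anchor} bin, and we take as anchor the largest bin whose vertices all look like modes.

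To lighten the notation we suppose that $3n$ observations are available, split into three samples $\cX_0,\cX_1,\cX_2$ of size $n$. The factor $3$ is absorbed in the constants.

\subsection{Method}

\paragraph{Bins}
On closed, non-degenerate parallelepipeds, consider the affine invariant metric
\[
\Delta(B,B'):=\log_2\inf\{\lambda\ge1:B\subset\lambda B'\text{ and }B'\subset\lambda B\}.
\]
Fix a maximal family $\cB_0$ of parallelepipeds at pairwise distances exceeding $1$. Let $\gamma:=4d^{3/2}$. The elements of $\cB:=\cB_0\cup\{\gamma B:B\in\cB_0\}$ are called {\em bins}.

\begin{lemma}
\label{lem:bins}
(i) At most $e^{C(L+1)}$ bins lie within distance $L$ of a given bin.
(ii) If a convex body $K$ contains a bin $B$, then $K\subset(2d|K|/|B|)B$.
(iii) Given a unimodal density, there are bins $B_v\in\cB_0$ with $B_v\subset K_v\subset\gamma B_v$. For $w\le v$, they satisfy $\Delta(B_w,B_v)\le\log_2(v/w)+C$.
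\end{lemma}

\begin{proof}
For (i) and (ii), we may suppose that the given bin is $Q=[-1,1]^d$. A parallelepiped within distance $L$ of $Q$ can be written $x+\mathsf{T}Q$, where $x$, $\mathsf{T}$ and $\mathsf{T}^{-1}$ have supnorm (or the induced operator norm) at most $2^L$. Two of them whose parameters $x$ and $\mathsf{T}$ differ by at most $2^{-L-1}$ are within distance $1$ of each other, so (i) follows from a packing bound in dimension $d+d^2$. If $K\supset Q$ contains a point with supnorm $s$, then it contains a pyramid of volume $2^{d-1}s/d$, which gives (ii).

For (iii), John's theorem provides a parallelepiped $\Pi$ with $\Pi\subset K_v\subset d^{3/2}\Pi$. By maximality there is $B_v\in\cB_0$ within distance $1$ of $\frac12\Pi$, and it has the required property. Finally, $B_w\subset K_v\subset\gamma B_v$, while $B_v\subset K_v\subset2d\gamma^d(v/w)B_w$ by (ii).
\end{proof}

\paragraph{Witnesses}
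A {\em witness} is a finite, nonempty sequence $(S_1,j_1),\dots,(S_p,j_p)$ of bins and integers. We associate with it the function $\varphi=\sum_i2^{j_i}\1_{S_i}$ and the total weight $\sigma=\sum_i2^{j_i}$, and we refer to the witness as $\varphi$. Its {\em cost} from an anchor $B\in\cB$ is
\[
\ell(\varphi\mid B):=\sum_{i=1}^p\big(1+\Delta(S_{i-1},S_i)+|j_i-j_{i-1}|\big),
\]
where
\[
S_0:=B,\qquad j_0:=-\tfrac12\log_2\big(1+N_0(\gamma S_0\cup\dots\cup\gamma S_p)\big),
\]
and $N_0$ counts the points of $\cX_0$. Thus $\cX_0$ serves only to set the scale of the weights. Summing first over the $j_i$ and then over the $S_i$, and using Lemma~\ref{lem:bins}(i), we find $C_0=C_0(d)$ such that, whatever $B$ and $\cX_0$,
\begin{equation}
\label{kraft}
\sum_\varphi e^{-C_0\ell(\varphi\mid B)}\le1.
\end{equation}

\paragraph{Evidence}
For $\theta\in\bbR^d$, transport $\varphi$ toward $\theta$ by setting
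\[
\varphi^\theta(y):=d\int_1^\infty\varphi\big(\theta+s(y-\theta)\big)\frac{\d s}s.
\]
For any $g\ge0$, a change of variables gives
\[
\int g\varphi^\theta=\int_1^\infty d\,s^{-d-1}\int g\big(\theta+(x-\theta)/s\big)\varphi(x)\,\d x\,\d s.
\]
In particular, $\int\varphi^\theta=\int\varphi$. If $g$ is non-increasing along the rays issued from $\theta$, as is the case for a unimodal density with a mode at $\theta$, then $\int g\varphi^\theta\ge\int g\varphi$.

We say that $\varphi$ is {\em admissible at $\theta$} if $\varphi^\theta\le\frac12(1\wedge\sigma)$ everywhere. In that case we define $h_{\varphi,\theta}:=(1+\varphi)(1-\varphi^\theta)$. Since $h_{\varphi,\theta}\le1+\varphi-\varphi^\theta$,
\begin{equation}
\label{evalue}
\int g\,h_{\varphi,\theta}\le1\quad\text{for every density $g$ that is non-increasing along the rays from $\theta$.}
\end{equation}
The evidence against $\theta$ in a sample $\cX$, per unit of cost from the anchor $B$, is
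\[
T(\theta,B):=\sup\Big\{\frac1{\ell(\varphi\mid B)}\sum_{x\in\cX}\log h_{\varphi,\theta}(x):\ \varphi\text{ admissible at }\theta\Big\},
\]
with $\sup\emptyset=-\infty$. We write $T_1$ and $T_2$ when $\cX$ is $\cX_1$ and $\cX_2$.

The method is described in Algorithm~\ref{alg:region}. It uses the threshold $\tau_2:=C_0+\log(1/\alpha)$, and a threshold $\tau_1$, depending only on $d$ and $\alpha$, which is fixed in the proof of Theorem~\ref{thm:upper}.

\begin{algorithm}[!htpb]
\caption{Multiscale Confidence Region for the Mode}
\label{alg:region}
\begin{algorithmic}
\STATE {\bf Input:} samples $\cX_0,\cX_1,\cX_2$ in $\bbR^d$, level $\alpha$
\STATE {\bf Output:} a convex region $\hat R$
\medskip
\STATE {\bf Retain} the bins $B$ such that $T_1(\theta,B)\le\tau_1$ at every vertex $\theta$ of $B$
\STATE {\bf Identify} a retained bin $\hat B$ of largest volume (if there is none, return $\hat R:=\bbR^d$)
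\STATE {\bf Return} $\hat R:=$ the convex hull of $\{\theta:T_2(\theta,\hat B)\le\tau_2\}$
\end{algorithmic}
\end{algorithm}

\begin{proposition}
\label{prp:honest}
If $f$ is non-increasing along the rays issued from $\theta$, then $\P_f(\theta\in\hat R)\ge1-\alpha$. In particular, the region returned by Algorithm~\ref{alg:region} is honest.
\end{proposition}

\begin{proof}
Condition on $\cX_0$ and $\cX_1$. By \eqref{evalue}, Markov's inequality and \eqref{kraft}, and because every cost is at least $1$, the probability that $T_2(\theta,\hat B)>\tau_2$ is at most $\sum_\varphi e^{-\tau_2\ell(\varphi\mid\hat B)}\le\alpha$.
\end{proof}

\subsection{Performance}

The following is our main result.

\begin{theorem}
\label{thm:upper}
There are constants $\tau_1$ and $A_2\le A_1\le A$, depending only on $d$ and $\alpha$, such that for every unimodal $f$ and every $n$, the region returned by Algorithm~\ref{alg:region} satisfies
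\[
|\hat R|\le A\,v_{n/A}(f)
\]
with probability at least $1-\alpha$. More precisely, if $n>A_1$, then with that probability
\begin{equation}
\label{contain}
\hat R\subset A\,(u/w)^{1/d}B_w,\qquad\text{where } u:=v_{n/A_1},\quad w:=v_{n/A_2}.
\end{equation}
\end{theorem}

The proof rests on two lemmas, which are established in Sections~\ref{sec:power} and~\ref{sec:retain}. The first says that points far from the critical level set are rejected, provided that the anchor is not much farther. The second says that a bin at the critical scale is retained. In both, $f$ is unimodal, and $T$ is computed from a sample of size $n$ independent of $\cX_0$. We write
\[
D_u(\theta):=\inf\{D\ge0:\theta\in2^DB_u\}.
\]

\begin{lemma}
\label{lem:power}
There is $c_*=c_*(d)>0$ and, for each $\delta\in(0,1)$, there are $A_0$ and $D_0$ depending only on $(d,\delta)$, with the following property. If $A_0\le A<n$ and $u=v_{n/A}$, then with probability at least $1-\delta$,
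\[
T(\theta,B)\ge c_*\sqrt A\,\frac{D_u(\theta)}{D_u(\theta)+\Delta(B,B_u)}\quad\text{for all $B\in\cB$ and all $\theta$ with $D_u(\theta)\ge D_0$.}
\]
\end{lemma}

\begin{lemma}
\label{lem:retain}
For each $\delta\in(0,1)$, there are $A_0$ and $C_*$ depending only on $(d,\delta)$ with the following property. If $A_0\le A<n$ and $u=v_{n/A}$, then with probability at least $1-\delta$, we have $T(\theta,B_u)\le C_*A$ at every vertex $\theta$ of $B_u$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In this proof, $C$ may depend on $\alpha$. Take $\delta=\alpha/3$ in both lemmas. Choose, in this order, $A_2\ge A_0$, then $\tau_1$, then $A_1\ge A_2$, so that
\[
c_*\sqrt{A_2}\ge(d+1)^2\tau_2,\qquad\tau_1=C_*A_2,\qquad c_*\sqrt{A_1}\ge(d+2)\tau_1.
\]
If $n\le A_1$, then $v_{n/A}=\infty$ and there is nothing to prove. Otherwise let $u\ge w$ be as in \eqref{contain}, and let $\rho:=\log_2(u/w)$. We work on the event, of probability at least $1-\alpha$, where Lemma~\ref{lem:retain} applies to $(T_1,A_2)$ and Lemma~\ref{lem:power} applies to $(T_1,A_1)$ and to $(T_2,A_2)$.

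{\em The anchor.}
The bin $B_w$ is retained. Let $B$ be any retained bin with $|B|\ge|B_w|\ge\gamma^{-d}w$, and let $D$ be the largest value of $D_u$ at its vertices. Then $B\subset2^DB_u$. By Lemma~\ref{lem:bins}(ii), $2^DB_u\subset C2^{dD+\rho}B$, and therefore
\[
\Delta(B,B_u)\le dD+\rho+C.
\]
Since $B$ is retained, Lemma~\ref{lem:power} implies that either $D<D_0$ or $(d+2)D\le D+\Delta(B,B_u)$. In both cases $D\le\rho+C$. Hence $\Delta(B,B_u)\le(d+1)\rho+C$, and by Lemma~\ref{lem:bins}(iii),
\[
\Delta(B,B_w)\le(d+2)\rho+C.
\]
Only finitely many bins satisfy this bound. So $\hat B$ exists, and it satisfies the bound too.

{\em The region.}
Suppose that $T_2(\theta,\hat B)\le\tau_2$, and now let $D:=D_w(\theta)$. By Lemma~\ref{lem:power}, either $D<D_0$ or $(d+1)^2D\le D+(d+2)\rho+C$. Since $(d+1)^2-1=d(d+2)$, in both cases $D\le\rho/d+C$. Thus $\hat R\subset C2^{\rho/d}B_w$, a set of volume at most $C2^\rho w=Cu$. For $A\ge A_1$ large enough, this gives \eqref{contain} and $|\hat R|\le Au\le Av_{n/A}$.
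\end{proof}

Theorem~\ref{thm:lower}, Proposition~\ref{prp:honest} and Theorem~\ref{thm:upper} together establish the three contributions announced in Section~\ref{sec:intro}. (The lower bound on $V_n(f)$ uses $1-3\alpha>\alpha$.)

\subsection{Rejecting distant points}
\label{sec:power}

We use the following consequence of \citet[Cor.~5.1]{cck}. Let $\cS$ be a VC class of subsets of a set of probability at most $q$, each of which has probability at most $p\le q$. Then
\begin{equation}
\label{vc}
\E\sup_{S\in\cS}|N(S)-nP(S)|\le C'\Big(\sqrt{np\log(2q/p)}+\log(2q/p)\Big),
\end{equation}
where $C'$ depends only on the VC dimension. We only apply this to polytopes with a bounded number of facets, so that measurability is not an issue.

\begin{proof}[Proof of Lemma~\ref{lem:power}]
Let $m:=nF(u)$, so that $m\ge A$ by \eqref{first_order}. For each integer $D\ge D_0$ we build one witness, which serves for all anchors and for all $\theta$ with $D\le D_u(\theta)<D+1$. We take $D_0$ to be an integer, and $A_0$ and $D_0$ as large as needed. Let
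\[
k:=\lfloor D/8d\rfloor,\quad u_i:=2^iu,\quad t:=f^*(u_k),\quad\bar t:=\bar f(u_k),\quad q_i:=\bar f(u_i)/\bar t\qquad(0\le i\le k).
\]
Note that $t\le\bar t$, that $q_k=1$, and that $1\le q_i/q_{i+1}\le2$.

By Chernoff's bound on a geometric grid of values of $F$, with probability at least $1-Ce^{-cA}$,
\begin{equation}
\label{count_low}
N(K_v)\wedge N_0(K_v)\ge nF(v)/2\quad\text{for all }v\ge u.
\end{equation}
By \eqref{doubling} and Markov's inequality, with probability at least $1-C2^{-D_0/8d}$,
\begin{equation}
\label{count_up}
N_0(2^jB_u)\le2^{(d+1)j}m\quad\text{for all integers }j\ge\lfloor D_0/8d\rfloor.
\end{equation}
We assume that both hold. Two further events are excluded below for each $D$, with probabilities $e^{-cAk}$ and $CD2^{-D/8}$. All these probabilities add up to at most $\delta$ when $A_0$ and $D_0$ are large.

{\em Where the information lies.}
Let $\Gamma$ be the smallest power of two with $\Gamma\ge16\gamma^d$, and let $i_*$ be the smallest index with $q_i<\Gamma$. We bound $nJ(u,u_k)$ separately on the {\em tall} scales $[u,u_{i_*}]$ and the {\em flat} scales $[u_{i_*},u_k]$.

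For the tall scales, let
\[
I:=\{i<i_*:\lfloor\log_2q_i\rfloor>\lfloor\log_2q_{i+1}\rfloor\},\qquad G_1:=\sum_{i\in I}nF(u_i).
\]
If $i_*\ge1$, then $i_*-1\in I$. Since $\kappa\le F(1-r)$ and $\d\log\bar f=(r-1)\,\d v/v$, we have $J(u_i,u_{i+1})\le2F(u_i)\log(q_i/q_{i+1})$. Split $\{0,\dots,i_*-1\}$ into runs that end at the elements of $I$. Within a run, $F(u_i)$ is largest at the end, and the logarithms add up to at most $\log4$. Hence $nJ(u,u_{i_*})\le3G_1$.

For the flat scales, define, for $i\ge i_*$,
\[
a_i:=f^*(u_i)-f^*(u_{i+1}),\quad z_i:=a_i\sqrt{\frac{nu_i}{\bar t}},\quad y_i:=M(u_i)\sqrt{\frac n{u_i\bar t}},\quad G_2:=\sum_{i=i_*}^{k-1}z_i^2.
\]
From $M(u_{i+1})\le M(u_i)+a_iu_{i+1}$ we get $y_{i+1}\le y_i/\sqrt2+\sqrt2z_i$, and so $\sum_{i=i_*}^ky_i^2\le C(y_{i_*}^2+G_2)$. Now $y_{i_*}^2\le\Gamma\,nM(u_{i_*})^2/F(u_{i_*})$. If $i_*=0$, this is at most $2\Gamma A$ by \eqref{kappa} and \eqref{first_order}. Otherwise, it is at most $\Gamma\,nF(u_{i_*})\le2\Gamma G_1$. On $[u_i,u_{i+1}]$ we have $n\kappa\le nM(u_{i+1})^2/(u_i\bar t)=2y_{i+1}^2$.

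Let $G:=G_1\vee G_2$. Combining these bounds with \eqref{super} yields
\[
Ak\log2\le nJ(u,u_k)\le C(G+A).
\]
Since $k$ is large, we conclude that
\begin{equation}
\label{G}
G\ge cAk\qquad\text{and}\qquad y_k^2\le CG.
\end{equation}

{\em The witness.}
We construct $\varphi$ from bins of the form $B_{u_i}$ or $\gamma B_{u_i}$, listed by increasing $i$, so that
\begin{gather}
\sum_{x\in\cX}\log(1+\varphi(x))-nt\int\varphi\ge cG,\label{gain}\\
\sigma\le C2^k,\qquad\sigma^2m\le C4^kG,\qquad\sigma\,nM(u_k)\le C4^kG.\label{weights}
\end{gather}

Suppose first that $G=G_1$. For $i\in I$, give the bin $\gamma B_{u_i}$ the weight $2^{\lfloor\log_2q_i\rfloor+1}/\Gamma$. Starting from the largest element of $I$, these weights are $2,4,8,\dots$ A point that lies in $p\ge1$ of the nested sets $K_{u_i}$, $i\in I$, thus has $\varphi\ge2^p$. By \eqref{count_low},
\[
\sum_{x\in\cX}\log(1+\varphi(x))\ge\log2\sum_{i\in I}N(K_{u_i})\ge\frac{\log2}2\,G.
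\]
On the other hand, $nt\int\varphi\le n\bar t\sum_{i\in I}(2q_i/\Gamma)\gamma^du_i\le G/8$. This proves \eqref{gain}. As for \eqref{weights}, we have $\sigma\le q_0\le2^k$, $m\le G$, and $nM(u_k)\le2^km$ by \eqref{doubling}.

Suppose now that $G=G_2>G_1$. Keep only the indices $i_*\le i<k$ with $z_i\ge1$. By \eqref{G}, they account for at least half of $G$. For a small $\eta=\eta(d)\in(0,1)$, give the bin $B_{u_i}$ the weight $c_i$ equal to the largest power of two not exceeding
\[
\eta a_i/\bar t=\eta z_i/\sqrt{nu_i\bar t}.
\]
On $B_{u_i}$ we have $f-t\ge a_i$, and $P(B_{u_i})\le F(u_i)\le\Gamma\bar tu_i$. Therefore
\[
n\int(f-t)\varphi\ge\frac{\eta G}{4\gamma^d},\qquad
n\int f\varphi^2\le2\Gamma\eta^2\sum_{i\le i'}z_iz_{i'}2^{(i-i')/2}\le C\eta^2G.
\]
Since $\log(1+\varphi)\ge\varphi-\varphi^2/2$, the left-hand side of \eqref{gain} has expectation at least $cG$ once $\eta$ is small. A sum of independent nonnegative variables with total second moment $s^2$ falls short of its mean by $x$ with probability at most $e^{-x^2/2s^2}$. So \eqref{gain} holds, with a smaller $c$, except on an event of probability at most $e^{-cG}\le e^{-cAk}$. For \eqref{weights}, note that
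\begin{equation}
\label{range}
2^{i-i_*}m/\Gamma\le nu_i\bar t\le2^km\qquad(i_*\le i\le k).
\end{equation}
Hence $\sigma\le C\sqrt{G/m}$, and $nM(u_k)=y_k\sqrt{nu_k\bar t}\le C\sqrt{2^kmG}$ by \eqref{G}. Finally, $\sigma\le f^*(u_{i_*})/\bar t\le\Gamma$.

{\em The transported term.}
Let $D\le D_u(\theta)<D+1$. By Lemma~\ref{lem:bins}(iii), every bin $S$ in the witness lies in $C2^kB_u$. In the norm whose unit ball is a translate of $B_u$, the distances from $\theta$ to the points of $S$ are thus within $C2^k$ of $2^{D_u(\theta)}$. It follows that $(\1_S)^\theta\le C2^{k-D}$, and so
\[
\varphi^\theta\le b:=C2^{k-D}\sigma.
\]
By \eqref{weights}, $b\le\frac12(1\wedge\sigma)$ for $D$ large, so that $\varphi$ is admissible at $\theta$. Since $\int\varphi^\theta=\int\varphi$,
\[
n\int f\varphi^\theta\le nt\int\varphi+b\,nM(u_k).
\]

For $s>0$, the set $\{(1_S)^\theta\ge s\}$ is the convex hull of $\theta$ and $S\cap(\theta+e^{-s/d}(S-\theta))$, with the point $\theta$ removed. As $S$, $s$ and $\theta$ vary, these sets form a class $\cS$ whose VC dimension is bounded in terms of $d$. Each of them lies in the convex hull of $\theta$ and $C2^kB_u$, so by \eqref{doubling} it has probability at most $C2^{D+(d-1)k}F(u)$. All of them lie in $2^{D+1}B_u$, which has probability at most $2^{d(D+1)}F(u)$. By \eqref{vc} and Markov's inequality, except on an event of probability $CD2^{-D/8}$,
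\[
\xi:=\sup_{\cS}|N-nP|\le2^{D/8}\sqrt{2^{D+(d-1)k}m}.
\]
Writing each $(\1_S)^\theta$ as the integral of the indicators of its upper level sets, we obtain $\sum_x\varphi^\theta(x)\le n\int f\varphi^\theta+b\xi$. As $-\log(1-x)\le(1+b)x$ for $0\le x\le b\le1/2$,
\[
-\sum_{x\in\cX}\log(1-\varphi^\theta(x))\le nt\int\varphi+b\,nt\int\varphi+2b\,nM(u_k)+2b\xi.
\]
We bound the last three terms using \eqref{weights}, the inequality $nt\int\varphi\le C\sigma2^km$, and $k\le D/8d$:
\[
b\,nt\int\varphi\le C2^{4k-D}G,\qquad b\,nM(u_k)\le C2^{3k-D}G,\qquad b\xi\le C2^{2k+(d-1)k/2-3D/8}\sqrt G.
\]
Each is at most $C2^{-D/8}G$. Together with \eqref{gain}, this gives, for $D_0$ large,
\begin{equation}
\label{evidence}
\sum_{x\in\cX}\log h_{\varphi,\theta}(x)\ge cG\quad\text{for all $\theta$ with }D\le D_u(\theta)<D+1.
\end{equation}

{\em The cost.}
Let $B$ be any bin and let $\Delta:=\Delta(B,B_u)$. The witness has at most $k$ terms. By Lemma~\ref{lem:bins}(iii), the distances between consecutive bins, starting from $B$, add up to at most $\Delta+Ck$. The union that defines $j_0$ contains $K_u$ and is contained in $C2^{\Delta+k}B_u$. By \eqref{count_low} and \eqref{count_up},
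\[
|j_0+\tfrac12\log_2m|\le C(\Delta+k).
\]
In the first construction, consecutive exponents differ by $1$, the first lies in $[1,k]$, and $\log_2m\le C\sqrt G$. In the second, $\log_2c_i=\log_2z_i-\frac12\log_2(nu_i\bar t)+O(1)$, where $0\le\log_2z_i\le z_i$ and $\sum_iz_i\le\sqrt{kG}$, and \eqref{range} controls the first exponent. In both cases,
\[
\ell(\varphi\mid B)\le C\big(\Delta+k+\sqrt{kG}\big).
\]
The ratio $G/(\Delta+k+\sqrt{kG})$ increases with $G$. By \eqref{evidence} and \eqref{G}, we thus have
\[
T(\theta,B)\ge\frac{cAk}{\Delta+k+\sqrt Ak}\ge c\sqrt A\,\frac k{\Delta+k}.
\]
Since $k\ge cD_u(\theta)$, the lemma follows.
\end{proof}

\subsection{Retaining the critical bin}
\label{sec:retain}

The vertices of $B_u$ are modes of $f_u$, but not of $f$ in general, and the divergence between $f$ and $f_u$ may be arbitrarily large. The point is that a witness of a given cost can only exploit the structure of $f$ down to a proportional depth, where \eqref{sub} applies.

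\begin{proof}[Proof of Lemma~\ref{lem:retain}]
In this proof, $C$ may depend on $\delta$. Let $m:=nF(u)\ge A\ge1$. For $A_0$ large, $N_0(K_u)\ge m/2$ with probability at least $1-\delta/4$, and we condition on such an $\cX_0$. Let $\Omega$ be the event in Lemma~\ref{lem:llr}, with $\lambda=1$ and with $\delta/4$ in place of $\delta$. It has probability at least $1-\delta/2$.

Fix a vertex $\theta$ of $B_u$, and a witness $\varphi$ with $p$ terms that is admissible at $\theta$. Write $h:=h_{\varphi,\theta}$, $\ell:=\ell(\varphi\mid B_u)$ and $L:=\lceil\ell\rceil$. Every exponent is at most $j_0+L-p$, and $\gamma B_u\supset K_u$, so that
\begin{equation}
\label{sigma}
\sigma\le2^{L+j_0}\le2^L\big(1\wedge\sqrt{2/m}\big).
\end{equation}
By admissibility, $\sup h/\inf h\le(1+\sigma)(1+(1\wedge\sigma))\le1+3\sigma$.

{\em Choice of depth.}
By \eqref{sub}, the average of $n\kappa$ over $[2^{-16L}u,2^{-8L}u]$ with respect to $\d v/v$ is at most $2A$. So there is $w$ in this interval with $n\kappa(w)\le2A$, and again by \eqref{sub}, $nJ(w,u)\le12AL$. We claim that
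\begin{equation}
\label{dichotomy}
nF(w)\le12A\qquad\text{or}\qquad F(w)\le2^{-4L}F(u).
\end{equation}
Indeed, if the second inequality fails, then $\bar f(w)/\bar f(u)\ge2^{4L}$. Keeping only the contribution of $K_w$ to the integral of the nonnegative function $f_w\log(f_w/f_u)-f_w+f_u$, we get $J(w,u)\ge F(w)(4L\log2-1)\ge F(w)L$, which gives the first inequality.

{\em Below that depth.}
Let $\cF$ be the $\sigma$-field recording which observations fall in $K_w$ and the values of the others. The event
\[
\Omega_w:=\{N(K_w)\le4nF(w)/\delta,\ \Lambda_w\le CAL\}
\]
belongs to $\cF$, and it contains $\Omega$ when $C$ is large enough. Let $\bar h$ be the average of $h$ over $K_w$ for the uniform law. Since $f\ge f^*(w)$ on $K_w$, the law of an observation given that it falls in $K_w$ is a mixture in which the uniform law has weight $r(w)$. The mean of $h$ under that law is therefore at most $\bar h\,(1+3\sigma(1-r(w)))$. Define
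\[
Z:=\prod_{x\in\cX}h(x),\qquad\bar Z:=\bar h^{N(K_w)}\prod_{x\in\cX\setminus K_w}h(x).
\]
On $\Omega_w$, we then have
\[
\E_f[Z\mid\cF]\le\bar Z\exp\Big\{\frac4\delta\,nF(w)\log\big(1+3\sigma(1-r(w))\big)\Big\}.
\]
In the first case of \eqref{dichotomy}, the exponent is at most $CAL$, because $\sigma\le2^L$. In the second case, by \eqref{kappa} and \eqref{sigma}, it is at most
\[
C\sigma\,nM(w)\le C2^Lm^{-1/2}\sqrt{n\kappa(w)}\sqrt{nF(w)}\le C\sqrt A.
\]

{\em Above that depth.}
The densities $f$ and $f_w$ induce the same law on $\cF$, and $\E_{f_u}[Z\mid\cF]=\bar Z$. Moreover, $\theta\in K_u$ is a mode of $f_u$, so that $\E_{f_u}Z\le1$ by \eqref{evalue}. Hence
\[
\E_f[\bar Z\1_{\Omega_w}]=\E_{f_u}[e^{\Lambda_w}\bar Z\1_{\Omega_w}]\le e^{CAL}.
\]
Altogether, since $L\le2\ell$, we have $\E_f[Z\1_\Omega]\le e^{CA\ell}$. By Markov's inequality, a union bound and \eqref{kraft}, the probability that $\Omega$ holds and $T(\theta,B_u)>C_*A$ at some vertex is at most
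\[
2^d\sum_\varphi e^{-(C_*-C)A\,\ell(\varphi\mid B_u)}\le\delta/4,
\]
provided that $C_*\ge C+C_0+\log(2^{d+2}/\delta)$.
\end{proof}

\appendix

\section{The critical volume in some examples}
\label{sec:examples}

We derive here the rates listed in Section~\ref{sec:intro}. When the profile behaves like a power function, the region is contained in a bounded dilation of a level set, and the lower bound holds at the density itself.

\begin{proposition}
\label{prp:regular}
Let $f$ be unimodal, with $\kappa(v)\asymp v^p$ as $v\to0$ for some $p>0$. Then $v_n\asymp n^{-1/p}$, and the following holds for $n$ large, with constants that depend on $f$ and $\alpha$.
\begin{enumerate}
\item[(i)] With probability at least $1-\alpha$, the region of Algorithm~\ref{alg:region} is contained in $CB$, for some bin $B\subset K_w$ with $w\asymp n^{-1/p}$.
\item[(ii)] Every honest region has volume at least $cn^{-1/p}$ with probability at least $1-3\alpha$ under $f$.
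\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{kappa}, $\kappa\ge M^2/2$, and $M$ is non-decreasing, so $\kappa$ is bounded below outside any neighborhood of $0$. The slope of $nH(v)-\log v$ in $\log v$ is $n\kappa(v)-1$. It is thus negative for $v<cn^{-1/p}$ and positive for $v>Cn^{-1/p}$, which gives the order of $v_n$. Then (i) follows from \eqref{contain}.

For (ii), take $v=cn^{-1/p}$ with $c$ small enough that $nJ(w,v)\le2\alpha^2$ for all $w\le v$. By Pinsker's inequality, and letting $w\to0$, the laws of the sample under $f$ and $f_v$ are within $\alpha$ in total variation. Under $f_v$, an honest region covers half of $K_v$ with probability at least $1-2\alpha$, as in the proof of Theorem~\ref{thm:lower}.
\end{proof}

To verify the condition on $\kappa$, we use \eqref{kappa} and the bounds
\[
\eps v\big(f^*(\eps v)-f^*(v)\big)\le M(v)\le F(v)\wedge v\big(f^*(0+)-f^*(v)\big),
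\]
with $\eps\in(0,1)$ a small constant.

\paragraph{Peaks}
Suppose that $f(x_0)-f(x)\asymp\sum_i|y_i|^{\beta_i}$ near the mode $x_0$, in some affine coordinates $y$ centered at $x_0$, and let $b=\sum_i1/\beta_i$. Then $f(x_0)-f^*(v)\asymp v^{1/b}$, so that $M(v)\asymp v^{1+1/b}$ and $F(v)\asymp v$. Proposition~\ref{prp:regular} applies with $p=1+2/b$. The region has volume $O(n^{-b/(b+2)})$, and its extent along the $i$th axis is $O(n^{-1/((b+2)\beta_i)})$, although neither the exponents nor the axes are known. When all the exponents equal $\beta$, as in \cite{aqz}, its diameter is $O(n^{-1/(d+2\beta)})$.

\paragraph{Poles}
Suppose that $f(x)\asymp\|x-x_0\|^{-\beta}$ near $x_0$, with $0<\beta<d$. Then $f^*(v)\asymp v^{-\beta/d}$ and $M(v)\asymp F(v)\asymp v^{1-\beta/d}$. Proposition~\ref{prp:regular} applies with $p=1-\beta/d$, and the diameter is $O(n^{-1/(d-\beta)})$.

\paragraph{A bump on a plateau}
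Let $0<a\le1$ and $0<w\le1/4$. Suppose that $f^*$ equals $1+a(1-w)$ on $(0,w]$, equals $1-aw$ on $(w,1]$, and vanishes beyond. On these three intervals, $\kappa(v)$ is respectively $0$, of order $a^2w^2/v$, and $1$. So $w\le v_n\le1$ for $n>1$, and $J(v,v')\asymp a^2w^2(1/v-1/v')$ for $w\le v\le v'\le1$, with absolute constants.

If $na^2w\ge C\log(1/w)$, then $nJ(w,v)>\log(v/w)$ for all $v\in(w,1]$, and $v_n=w$. If $na^2w\le c\log(1/w)$, then $nJ(v,1)<\log(1/v)$ for all $v\in[w,1/2]$, and $v_n>1/2$. The optimal volume therefore drops from the size of the plateau to the size of the bump when $na^2w$ is of order $\log(1/w)$. By contrast, $f$ can be distinguished from the flat density $f_1$ as soon as $na^2w$ is a large constant.

\end{document}
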